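\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{data}[theorem]{Data}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\hn}{hn}
\newcommand{\M}{\mathbb M^{\epsilon}}
\newcommand{\gunm}{\mathrm{gunm}}
\newcommand{\p}{\mathfrak p}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

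\title[The Kustin--Polini--Ulrich resolution]
{A change of variables which explains the Kustin--Polini--Ulrich resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02; Secondary 13C40, 13D40}

\begin{abstract}
Let $R$ be a commutative Noetherian ring and let $\Psi$ be an $f\times g$ matrix, $1\le g<f$, whose columns are syzygies on a regular sequence of length $f$. Suppose that $I_g(\Psi)$ has grade at least $f-g$. Kustin, Polini, and Ulrich gave explicit free resolutions of $I_g(\Psi)$ and of its grade unmixed part, and found the projective dimensions and Hilbert series of the quotient rings. We give a short proof of these results, for the same complexes and in the same generality. A change of variables turns the underlying double complex into a direct sum of Koszul complexes, and turns the complicated part of the differential into a projection. The Hilbert series is obtained by truncating two binomial series.
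\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Kustin, Polini, and Ulrich \cite{KPU} resolved a family of ideals of maximal minors most of which are not perfect. To describe it, let $x_1,\dots,x_f$ be a regular sequence in a Noetherian ring $R$, and let $\Psi$ be an $f\times g$ matrix over $R$, with $2\le g<f$, such that
\[
\begin{bmatrix}x_1&\cdots&x_f\end{bmatrix}\Psi=0
\qquad\text{and}\qquad \grade I_g(\Psi)=\delta,\quad\text{where }\delta=f-g.
\]
(The case $g=1$ is included from Section~\ref{results} on.) They write down a finite free complex $\M$ for each integer $\epsilon$ with $|2\epsilon-\delta|\le1$. If $\delta$ is even, then $\M$ resolves $R/I_g(\Psi)$ and $I_g(\Psi)$ is grade unmixed. If $\delta$ is odd, then there are two complexes. One resolves $R/I_g(\Psi)$. The other resolves the quotient by the grade unmixed part of $I_g(\Psi)$, which has extra generators of Pfaffian type. These results are applied to blowup algebras in \cite{KPU-BA}.

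The differential of $\M$ involves a map $\xi$ built from Pfaffians and binomial coefficients. The proof in \cite{KPU} verifies by calculation that $\xi$ gives a map between two infinite complexes. It finds bases for their homology, evaluates $\xi$ on these bases, and cuts the infinite mapping cone down to $\M$. The Hilbert series then requires two binomial identities, each proved by an induction with several base cases.

Our proof rests on one observation. The columns $\psi_\ell$ of $\Psi$ are boundaries in the Koszul complex $(\ext F,\tau)$ of $x_1,\dots,x_f$; say $\psi_\ell=\tau(\mu_\ell)$. The modules of $\M$ in positive positions come from the complex $V$ obtained from $\ext F$ by adjoining divided power variables $X_\ell$ with $dX_\ell=\psi_\ell$. The substitution
\[
E:\ X_\ell\longmapsto X_\ell+\mu_\ell
\]
changes $d$ into $\tau$, so it splits $V$ into Koszul complexes. Up to sign, \emph{$\xi$ is the projection which discards the Koszul complexes indexed by monomials of degree less than $\epsilon$}. It is therefore compatible with $d$, and one short chase proves that $\M$ is exact in every positive position, for all $\epsilon$ at once. No homology classes have to be constructed or compared. For the Hilbert series, a degree bound shows that the unknown part of the numerator is determined by its terms of low degree, and these can be read from $V$.

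We now record what is owed to earlier work. The theorems, the complex $\M$, the double complex $V$, and its subcomplex $U$ are from \cite{KPU}. Lemma~\ref{U} is a form of \cite[Prop.~5.6]{KPU}. Our passage from projective dimension to unmixedness, and our evaluation of the multiplicity, also follow that paper. All of these steps are proved again here. The adjunction of variables is due to Tate \cite{T}, and the substitution $E$ is the familiar reason that such an adjunction depends only on the homology classes being killed. The cycles of \cite[Lemma~5.5]{KPU} are, up to sign, particular values of $E^{-1}$. What we add is the use of $E$ on all of $V$ to identify $\xi$, and the arguments that this makes possible.

When $g=1$ the ideals are those of Huneke and Ulrich \cite{HU}, which were resolved in \cite{K86,S,K95}. For general $g$, the closest predecessor of \cite{KPU} is the work of Migliore, Nagel, and Peterson \cite{MNP} on multiple sections of Buchsbaum--Rim sheaves. They allow a matrix in place of the row of $x$'s, but work over a graded Gorenstein algebra over a field. Using local cohomology and duality, they obtain the parity criterion for unmixedness and the modules in a resolution of the unmixed part. Koszul bicomplexes attached to two maps with zero composition are studied in \cite{BV,IV}. We use no result from these papers; the standard facts that we need are listed in \ref{facts}.

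Section~\ref{results} states the theorems and Section~\ref{prelim} contains preliminaries. The complex $\M$ is defined in Section~\ref{maps}. Three lemmas about $V$ occupy Section~\ref{change}. The two theorems are proved in Sections~\ref{exact} and \ref{hvector}.

\section{Main results.}\label{results}

\begin{data}\label{data}
Fix a commutative Noetherian ring $R$, free $R$-modules $F$ and $G$ of ranks $f>g\ge1$, and homomorphisms $\tau:F\to R$ and $\mu:G^*\to\ext^2F$. The Koszul differential on $\ext F$ is also written $\tau$. Put
\[
\Psi=\tau\circ\mu:G^*\to F,\qquad I=I_g(\Psi),\qquad \overline R=R/I,\qquad \delta=f-g.
\]
Fix an integer $\epsilon$ with $\delta-1\le2\epsilon\le\delta+1$.
\end{data}

\begin{hypotheses}\label{hyp}
The two grade conditions on Data~\ref{data} are
\[
\text{(a)}\quad \delta\le\grade I\qquad\text{and}\qquad
\text{(b)}\quad f\le\grade I_1(\tau).
\]
\end{hypotheses}

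\begin{data}\label{data2}
Let $X_1,\dots,X_g$ be a basis of $G^*$, and put
\[
\mu_\ell=\mu(X_\ell),\qquad \psi_\ell=\tau(\mu_\ell),\qquad w=\psi_1\wedge\dots\wedge\psi_g.
\]
The divided power module $D_j=D_j(G^*)$ has as a basis the monomials $X^{(a)}=X_1^{(a_1)}\cdots X_g^{(a_g)}$ with $|a|=\sum a_\ell=j$. Write $\mu^{(a)}=\mu_1^{(a_1)}\wedge\dots\wedge\mu_g^{(a_g)}$; see \ref{dp}. For odd $\delta$, define
\[
c:D_{(\delta-1)/2}\to\ext^fF,\qquad
c(X^{(a)})=\mu^{(a_1+1,a_2,\dots,a_g)}\wedge\psi_2\wedge\dots\wedge\psi_g,
\]
and let $\mathfrak C$ be the ideal with $\operatorname{im}c=\mathfrak C\cdot\ext^fF$. For even $\delta$, let $\mathfrak C=0$. In both cases put $J=I+\mathfrak C$ and $\widetilde R=R/J$.
\end{data}

The next two results are Theorems 2.5 and 2.7 of \cite{KPU}. (We cite that paper by the numbering of its arXiv version.)

\begin{theorem}\label{main}
Given Data~{\rm\ref{data}} and {\rm\ref{data2}}, let $\M$ be as in Definition~{\rm\ref{M}}.
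\begin{enumerate}[\rm(a)]
\item $\M$ is a complex.
\end{enumerate}
From here on, suppose that Hypotheses~{\rm\ref{hyp}} hold.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{1}
\item For $\epsilon=\lceil\frac\delta2\rceil$, $\M$ is a free resolution of $\overline R$.
\item For $\epsilon=\lceil\frac{\delta-1}2\rceil$, $\M$ is a free resolution of $\widetilde R$.
\end{enumerate}
From here on, suppose also that $I_1(\tau)\ne R$.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item One has $\pd_R\overline R=f-1$ for even $\delta$ and $\pd_R\overline R=f$ for odd $\delta$. Moreover,
\[
\pd_R\widetilde R=\begin{cases}
f-1&\text{for $\delta$ even,}\\
f-2&\text{for $\delta$ odd, $\delta\ge3$, $g\ge2$,}\\
f-1&\text{for $\delta$ odd, $g=1$, $\grade I\le\delta$,}\\
1&\text{for $\delta=1$, $g\ge2$.}
\end{cases}
\]
\item For even $\delta$, each $\p\in\Ass_R\overline R$ has $\depth R_\p=\delta$.
\end{enumerate}
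Finally, suppose in addition that
\begin{equation}\label{star}
\delta\text{ is even},\quad\text{or}\quad g\ge2,\quad\text{or}\quad\grade I\le\delta.
\end{equation}
\begin{enumerate}[\rm(a)]\setcounter{enumi}{5}
\item Each $\p\in\Ass_R\widetilde R$ has $\depth R_\p=\delta$.
\item $J=I:I_1(\tau)=I:I_1(\tau)^\infty=I^{\gunm}$.
\item For $\epsilon=\lceil\frac{\delta-1}2\rceil$, $\M$ is a free resolution of $R/I^{\gunm}$.
\end{enumerate}
\end{theorem}

Put $\beta_j=\binom{g+j-1}{j}=\rank D_j$. As in \cite[2.8(a)]{KPU}, Hilbert series are formed with lengths over $R_0$, which is Artinian local whenever they are mentioned.

\begin{theorem}\label{graded}
Let Data~{\rm\ref{data}} and {\rm\ref{data2}} satisfy Hypotheses~{\rm\ref{hyp}}. Suppose that $R$ is non-negatively graded and that the matrices of $\tau$ and $\mu$ have entries in $R_1$ and $R_0$, respectively.
\begin{enumerate}[\rm(a)]
\item Suppose that $g\ge2$, or that $g=1$ and $f$ is odd. Then
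\[
\HS_{\HH_0(\M)}(s)=\HS_R(s)\,(1-s)^\delta\hn(s),
\]
where
\begin{equation}\label{hn}
\begin{split}
\hn(s)={}&(-1)^{\delta+1}(1-s)^g\sum_{j=0}^{\epsilon-1}\beta_js^{2j+g-\delta}\\
&+\sum_{\ell=0}^{g-2}\binom{\delta+\ell-1}{\ell}s^\ell
+\sum_{\ell=0}^{\delta-2}(-1)^{\ell+\delta}\beta_\ell s^{\ell+g-\delta}.
\end{split}
\end{equation}
Also, $\hn(s)=\sum_{\ell=0}^qh_\ell s^\ell$, where $q=2g-2+2\epsilon-\delta$ and
\begin{equation}\label{h}
h_\ell=\begin{cases}
\binom{\delta+\ell-1}{\ell}&\text{for }0\le\ell\le g-2,\\[3pt]
\binom{\delta+\ell-1}{\ell}-\chi(2\epsilon=\delta-1)\beta_\epsilon&\text{for }\ell=g-1,\\[3pt]
(-1)^{\ell+g+1}\sum_{j=0}^{\epsilon-1}\binom{g}{\ell-g+\delta-2j}\beta_j&\text{for }g\le\ell\le q.
\end{cases}
\end{equation}
If $R$ is a standard graded polynomial ring over a field, then $\HH_0(\M)$ has Hilbert series $\hn(s)/(1-s)^{\dim R-\delta}$, $h$-vector $(h_0,\dots,h_q)$, and multiplicity
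\[
\hn(1)=\sum_{i=0}^{\lfloor\delta/2\rfloor}\binom{f-2-2i}{\delta-2i}.
\]
This number counts the monomials in $g-1$ variables whose degree is at most $\delta$ and has the parity of $\delta$.
\item If $R$ is a standard graded polynomial ring over a field, then $\overline R$ has a $g$-linear minimal free resolution.
\end{enumerate}
\end{theorem}

\section{Conventions and preliminary results.}\label{prelim}

\begin{chunk}\label{conv}
The ideal of $r\times r$ minors is written $I_r(\ )$, and the unit ideal has infinite grade. The \emph{grade unmixed part} $I^{\gunm}$ of a proper ideal $I$ is the largest ideal $L\supseteq I$ with $\grade(I:L)>\grade I$. The symbol $\chi(S)$ is $1$ or $0$ according as $S$ is true or false. For every integer $r$, $\binom rk$ is $r(r-1)\cdots(r-k+1)/k!$ when $k\ge0$ and is $0$ when $k<0$. Pascal's rule gives
\begin{equation}\label{pascal}
\sum_{k=0}^m(-1)^k\binom rk=(-1)^m\binom{r-1}m\qquad(m\ge0).
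\end{equation}
\end{chunk}

\begin{chunk}\label{generic}
In the \emph{generic case}, the entries of $\tau$ and $\mu$ are indeterminates and $R$ is the polynomial ring over $\mathbb Z$ that they generate. Every matrix below is a specialization of the corresponding generic matrix, so identities among these matrices may be checked in the generic case. There $\tau$ is injective on $\ext^fF$.
\end{chunk}

\begin{chunk}\label{dp}
An element $x\in\ext^2F$ has divided powers $x^{(k)}\in\ext^{2k}F$. The coordinates of $x^{(k)}$ are the principal Pfaffians of size $2k$ of the alternating matrix of $x$, and $k!\,x^{(k)}=x^k$. Over any commutative ring,
\[
x^{(k)}\wedge x^{(m)}=\tbinom{k+m}{k}x^{(k+m)}\qquad\text{and}\qquad
\tau(x^{(k)})=x^{(k-1)}\wedge\tau(x),
\]
where $x^{(0)}=1$ and $x^{(-1)}=0$. Indeed, for generic $x$ and $\tau$ one may divide by factorials.
\end{chunk}

\begin{chunk}\label{facts}
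We use the following facts about a Noetherian ring $R$.
\begin{enumerate}[\rm(a)]
\item If $\grade I_1(\tau)\ge f$, then the Koszul complex $(\ext F,\tau)$ is acyclic. If $I_1(\tau)=R$, then it is exact \cite[1.6.17]{BH}.
\item A complex $0\to C_m\to\dots\to C_0$ of finite free modules is acyclic if it is acyclic at each prime $\p$ with $\depth R_\p<m$. This is the acyclicity lemma \cite[Lemme~1.8]{PS}, applied at a prime minimal in the support of the positive homology.
\item If a finite module $M$ has finite projective dimension and $\p\in\Ass M$, then $\depth R_\p=\pd_{R_\p}M_\p$, by the Auslander--Buchsbaum formula \cite[1.3.3]{BH}. In particular, $\grade L\le\pd R/L$ for each proper ideal $L$.
\item If $R$ is graded, then an ideal of grade at least $m$ which is generated by forms of positive degree contains a regular sequence of $m$ forms \cite[1.5.11]{BH}.
\end{enumerate}
\end{chunk}

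\begin{lemma}\label{c}
If $\delta$ is odd, then $\tau(c(X^{(a)}))=\mu^{(a)}\wedge w$. For every $\delta$ one has $I_1(\tau)J\subseteq I$. If $\delta=1$, then $J=\mathfrak C$.
\end{lemma}

\begin{proof}
Apply the Leibniz rule to $c(X^{(a)})$. Each $\psi_\ell$ is a cycle, and differentiating a divided power of $\mu_\ell$ produces a factor $\psi_\ell$. Only the term with $\ell=1$ survives multiplication by $\psi_2\wedge\dots\wedge\psi_g$. This gives the formula.

The coordinates of $w$ generate $I$, and the coordinates of the image under $\tau$ of a basis element of $\ext^fF$ generate $I_1(\tau)$. Hence $I_1(\tau)\mathfrak C\subseteq I$. If $\delta=1$, then $w=\tau(c(1))$, and so $I\subseteq\mathfrak C$.
\end{proof}

\section{The modules and the differential of $\M$.}\label{maps}

\begin{chunk}\label{V}
Let $V=\bigoplus_{i,j\ge0}V_{i,j}$, where $V_{i,j}=\ext^iF\otimes D_j$. We say that $V_{i,j}$ lies in \emph{column} $j$ and \emph{row} $i+j$, and has \emph{weight} $i+2j$. A single subscript on $V$, or on one of its subquotients, denotes the weight.

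Let $Y_\ell$ act on $X^{(a)}$ by lowering $a_\ell$ by one; the result is zero if $a_\ell=0$. Together with left exterior multiplication, this makes $V$ a module over $(\ext F)[Y_1,\dots,Y_g]$. This ring is the exterior algebra of $F\otimes R[Y]$ over $R[Y]$, so \ref{dp} applies to it. It contains the elements
\[
\theta=\sum_\ell\mu_\ell Y_\ell,\qquad
\theta^{(r)}=\sum_{|a|=r}\mu^{(a)}Y^a,\qquad
\psi=\tau(\theta)=\sum_\ell\psi_\ell Y_\ell.
\]
Let $\tau$ act on the first factor of $V$, and put
\[
dv=\tau(v)+\psi v.
\]
Then $d$ lowers weight by one, and $d^2=0$ because $\tau(\psi)=0$ and $\psi^2=0$. The map $\tau$ keeps the column and lowers the row by one, while $\psi$ keeps the row and lowers the column by one. Therefore
\[
A=\bigoplus_{j<\epsilon}V_{i,j}\qquad\text{and}\qquad U=\bigoplus_{i+j<\delta}V_{i,j}
\]
are subcomplexes of $(V,d)$. We obtain two finite free complexes
\[
T=(U+A)/A=\bigoplus_{j\ge\epsilon,\ i+j<\delta}V_{i,j},\qquad
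B=(U+A)/U=\bigoplus_{j<\epsilon,\ i+j\ge\delta}V_{i,j}.
\]
The complex $T$ vanishes in weights below $\delta-1$, and $B$ vanishes in weights below $\delta$. Moreover, $T_{\delta-1}$ is $V_{0,\epsilon}$ if $2\epsilon=\delta-1$ and is zero otherwise, while $B_\delta$ is $V_{\delta,0}$ if $\epsilon\ge1$ and is zero otherwise.
\end{chunk}

\begin{chunk}
Define a weight-preserving map $\xi:V\to V$ by $\xi(A)=0$ and
\begin{equation}\label{xi}
\xi(v)=\sum_{r=0}^j(-1)^{i+j-r}\binom{r-1}{j-\epsilon}\theta^{(r)}v
\qquad\text{for $v\in V_{i,j}$ with $j\ge\epsilon$.}
\end{equation}
The term with $r=0$ is $\pm v$, the terms with $1\le r\le j-\epsilon$ vanish, and the other terms lie in $A$. Thus $\xi$ carries $U+A$ into itself and induces a homomorphism $T\to B$.
\end{chunk}

\begin{definition}\label{M}
Put $\M_0=\ext^fF$, and
\[
\M_N=T_{N+\delta-2}\oplus B_{N+\delta-1}\qquad\text{for }N\ge1.
\]
Write $[t,b]$ for the element of $\M_N$ represented by elements $t,b\in U+A$ of the appropriate weights. For $N\ge2$ the differential is
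\[
\partial_N[t,b]=[dt,\ \xi t+db].
\]
The map $\partial_1$ is $c$ on $V_{0,\epsilon}$ and is $x\mapsto x\wedge w$ on $V_{\delta,0}$, whenever these summands occur in $\M_1$.
\end{definition}

\begin{remark}
This is \cite[Def.~4.1]{KPU}, signs included, once $\ext^gG$ is identified with $R$ by means of the basis dual to $X_1\wedge\dots\wedge X_g$. The sum over monomials of degree $r$ in that definition is multiplication by $\theta^{(r)}$, and the side conditions there express reduction modulo $A$ and modulo $U$.
\end{remark}

\section{The subcomplexes $A$ and $U$.}\label{change}

The first lemma is the key to the proof, and it needs no grade condition. Let
\[
E=\sum_{k\ge0}\theta^{(k)}.
\]
The sum is finite, and by \ref{dp} it is a unit with inverse $\sum_k(-1)^k\theta^{(k)}$. Multiplication by $E$ is the substitution described in the introduction. Let $\rho:V\to V$ be the projection which kills $A$ and fixes the columns $j\ge\epsilon$, and put
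\[
\sigma=E^{-1}\rho E.
\]

\begin{lemma}\label{key}
In the setting of Data~{\rm\ref{data}} and {\rm\ref{data2}}:
\begin{enumerate}[\rm(a)]
\item $E:(V,d)\to(V,\tau)$ is an isomorphism of complexes, and $EA=A$;
\item $\sigma$ is an idempotent chain map of $(V,d)$ with kernel $A$;
\item $\xi=(-1)^{n+\epsilon}\sigma$ on $V_n$, and consequently $d\xi=-\xi d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \ref{dp}, $\tau(E)=E\psi$. Hence $\tau(Ev)=E(\psi v+\tau(v))=E\,dv$. Both $E$ and $E^{-1}$ preserve weight and carry $A$ into $A$, since $\theta^{(k)}V_{i,j}\subseteq V_{i+2k,j-k}$.

(b) The map $\rho$ is an idempotent chain map of $(V,\tau)$ with kernel $A$. Apply (a).

(c) Both maps vanish on $A$. If $v\in V_{i,j}$ and $j\ge\epsilon$, then $\rho Ev=\sum_{k=0}^{j-\epsilon}\theta^{(k)}v$. By \ref{dp} and \eqref{pascal},
\[
\sigma v=\sum_{r=0}^j\ \sum_{k=0}^{j-\epsilon}(-1)^{r-k}\binom rk\theta^{(r)}v
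=\sum_{r=0}^j(-1)^{r+j-\epsilon}\binom{r-1}{j-\epsilon}\theta^{(r)}v.
\]
This is $(-1)^{i+\epsilon}\xi(v)$, and $i$ has the parity of the weight of $v$.
\end{proof}

\begin{lemma}\label{A}
Under Hypothesis~{\rm\ref{hyp}(b)}, $\HH_n(A)=0$ for all $n\ge\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{key}(a), $(A,d)$ is isomorphic to $\bigoplus_{j<\epsilon}(\ext F,\tau)\otimes D_j$. By \ref{facts}(a), the summand with index $j$ has homology only in weight $2j$, and $2j\le2\epsilon-2<\delta$.
\end{proof}

\begin{chunk}
Define $\omega:V\to\ext F$ to be $x\mapsto x\wedge w$ on column $0$ and to be zero on the other columns. Since $\psi_\ell\wedge w=0$ and $\tau(w)=0$, one has $\omega(\psi V)=0$ and $\omega\tau=\tau\omega$. Also, $U_n$ has no summand in column $0$ when $n\ge\delta$. Thus
\begin{equation}\label{omega}
\omega d=\tau\omega,\qquad\text{and}\qquad\omega(U_n)=0\quad\text{for }n\ge\delta.
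\end{equation}
\end{chunk}

\begin{lemma}\label{U}
Under Hypothesis~{\rm\ref{hyp}(a)}, each $z\in U_n$ with $dz=0$ and $\omega(z)=0$ lies in $d(U_{n+1})$.
\end{lemma}

\begin{proof}
We first show that, for $0\le r<\delta$, the augmented row
\begin{equation}\label{row}
0\to V_{0,r}\xrightarrow{\ \psi\ }V_{1,r-1}\xrightarrow{\ \psi\ }\cdots
\xrightarrow{\ \psi\ }V_{r,0}\xrightarrow{\ \omega\ }\ext^{r+g}F
\end{equation}
is acyclic. Its length is at most $\delta$, and no prime $\p$ with $\depth R_\p<\delta$ contains $I$. By \ref{facts}(b) we may therefore assume that $R$ is local and $I=R$. Then $\psi_1,\dots,\psi_g$ is a basis of a summand of $F$; let $F'$ be a complement. The complex $(V,\psi)$ is the tensor product of $\ext F'$ with $g$ complexes. The $\ell$th of these has basis $X_\ell^{(k)}$, $\psi_\ell X_\ell^{(k)}$ for $k\ge0$, and differential $X_\ell^{(k+1)}\mapsto\psi_\ell X_\ell^{(k)}$. It is the direct sum of $R\cdot1$ and a split exact complex. So the homology of $(V,\psi)$ is $\ext F'$, lying in column $0$. As $\omega$ is injective on $\ext F'$, \eqref{row} is acyclic.

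Now let $z\ne0$, and let $z'\in V_{i,j}$ be the component of $z$ in the highest row in which $z$ is non-zero. Then $\psi z'=0$, because this is the component of $dz$ in that row. Also $\omega(z')=0$: this is clear if $j>0$, and $\omega(z')=\omega(z)$ if $j=0$. By \eqref{row}, $z'=\psi u$ with $u\in V_{i-1,j+1}\subseteq U$. The cycle $z-du$ involves only lower rows, and $\omega$ kills it because $\omega(du)=\tau\omega(u)=0$. Induction on the highest row finishes the proof.
\end{proof}

\section{The exactness of $\M$ and its consequences.}\label{exact}

\begin{lemma}\label{first}
If $t,b\in U+A$ have weights $\delta-1$ and $\delta$, respectively, then
\[
\tau(\partial_1[t,b])=\omega(\xi t+db).
\]
\end{lemma}

\begin{proof}
By \eqref{omega}, $\partial_1[0,b]=\omega(b)$ and $\tau\omega(b)=\omega(db)$. So we may take $b=0$. If $t\in A$, both sides vanish. There remains the case $t=X^{(a)}\in V_{0,\epsilon}$ with $2\epsilon=\delta-1$. The component of $\xi t$ in column $0$ is then the term $r=\epsilon$ of \eqref{xi}, which is $\mu^{(a)}$. Apply Lemma~\ref{c}.
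\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(a,\,b,\,c)}]
(a) In positions $N\ge3$, Lemma~\ref{key}(c) gives
\[
\partial\partial[t,b]=[0,\ \xi dt+d\xi t]=0.
\]
In position $2$, Lemma~\ref{first} gives $\tau(\partial_1\partial_2[t,b])=\omega(\xi dt+d\xi t)=0$. Hence $\partial_1\partial_2=0$ in the generic case, and therefore always; see \ref{generic}.

\smallskip
(b,\,c) Let $[t,b]$ be a cycle in position $N\ge1$, with the representative $b$ chosen in $A$. Let $n=N+\delta-2$ be the weight of $t$, let $\eta=(-1)^{n+\epsilon}$, and put
\[
z=\xi t+db=\eta\,\sigma t+db.
\]
We claim that
\[
dt\in A,\qquad z\in U,\qquad\text{and}\qquad\omega(z)=0.
\]
For $N\ge2$, the first two assertions say that $[t,b]$ is a cycle, and the third follows from \eqref{omega}. For $N=1$, the first two hold because $V_{\delta-2}\subseteq A$ and $V_{\delta-1}\subseteq U$, and the third follows from Lemma~\ref{first}.

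Now $dz=\eta\,\sigma dt=0$, so Lemma~\ref{U} provides $u\in U_{n+1}$ with $z=du$. Apply the complementary projections $\sigma$ and $1-\sigma$ to this equation:
\[
\eta\,\sigma t=\sigma du\qquad\text{and}\qquad db=d(u-\sigma u).
\]
The first equation says that $t\equiv\eta\,du$ modulo $A$. The second says that $b-(u-\sigma u)$, which lies in $A_{n+1}$, is a cycle. Since $n+1\ge\delta$, Lemma~\ref{A} shows that this cycle is $dy$ for some $y\in A_{n+2}$. As $\xi(\eta u)=-\sigma u$, we conclude that
\[
\partial[\eta u,y]=[\eta\,du,\ -\sigma u+dy]=[t,\ b-u]=[t,b].
\]
Thus $\M$ is acyclic.

It remains to identify $\HH_0(\M)$. One has $\ext^\delta F\wedge w=I\cdot\ext^fF$. If $2\epsilon\ge\delta$, then $\M_1=V_{\delta,0}$ and $\HH_0(\M)\cong\overline R$; this is also $\widetilde R$ when $\delta$ is even. If $2\epsilon=\delta-1>0$, then $\M_1=V_{0,\epsilon}\oplus V_{\delta,0}$ and $\HH_0(\M)\cong\widetilde R$. If $2\epsilon=\delta-1=0$, then $\HH_0(\M)\cong R/\mathfrak C$, which is $\widetilde R$ by Lemma~\ref{c}.
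\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(d)--(h)}]
Condition \eqref{star} holds exactly when one of the four cases listed for $\widetilde R$ in (d) occurs. It implies that $J\ne R$. Indeed, if $\delta$ is even or $g\ge2$, then $J\subseteq I_1(\tau)$, since each $\psi_\ell$ lies in $I_1(\tau)F$. If $\grade I\le\delta<f$, then $I_1(\tau)\not\subseteq I$, and $J\ne R$ by Lemma~\ref{c}.

\smallskip
(d) The weights in $T$ are at most $2\delta-2$, and those in $B$ are at most $f+2\epsilon-2$. So $T$ occupies positions at most $\delta$ in $\M$, and $B$ occupies positions at most
\[
m=g+2\epsilon-1=f-1+(2\epsilon-\delta).
\]
Suppose that $\epsilon\ge1$ and $m\ge\delta$. Then $\M$ has length $m\ge2$, and $V_{f,\epsilon-1}$ is a non-zero summand of $\M_m$. On this summand the differential is $\tau$, which vanishes modulo $I_1(\tau)$. Hence $\Tor_m^R(\HH_0(\M),R/I_1(\tau))\ne0$ and $\pd\HH_0(\M)=m$. This gives the values for $\overline R$ and the first two values for $\widetilde R$.

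In the last two cases, $2\epsilon=\delta-1$, and either $m<\delta$ or $B=0$. So $\M$ has length at most $\delta$. Since $J\ne R$, \ref{facts}(c) gives $\delta\le\grade J\le\pd\widetilde R\le\delta$. In both cases $\delta$ is the asserted value.

\smallskip
(e,\,f) Assertion (e) is the case of (f) in which $\delta$ is even. Take $\epsilon=\lceil\frac{\delta-1}2\rceil$ and $\p\in\Ass\widetilde R$, and let $k$ be the residue field of $R_\p$. By \ref{facts}(c) and part (d),
\[
\delta\le\grade I\le\depth R_\p=\pd_{R_\p}\widetilde R_\p\le f-1.
\]
Thus $I_1(\tau)\not\subseteq\p$, and $(\ext F,\tau)\otimes k$ is exact. Column $j$ of $B\otimes k$ is a direct sum of copies of the truncation $\ext^{\ge\delta-j}F\otimes k$ of this complex. It therefore has homology only in weight $\delta+j$, which is less than $2\delta$ because $j<\epsilon\le\delta$. The complex $B$ is filtered by its columns, and $T$ does not occur beyond position $\delta$. Hence
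\[
\Tor^R_{\delta+1}(\widetilde R,k)=\HH_{2\delta}(B\otimes k)=0.
\]
So $\pd_{R_\p}\widetilde R_\p\le\delta$. We conclude that $\depth R_\p=\delta$, and also that $\grade I=\delta$.

\smallskip
(g,\,h) Every power of $I_1(\tau)$ has grade greater than $\delta$. By Lemma~\ref{c} and \ref{conv},
\[
J\subseteq I:I_1(\tau)\subseteq I:I_1(\tau)^\infty\subseteq I^{\gunm}.
\]
The ideal $I:I^{\gunm}$ has grade greater than $\delta$, so by (f) it lies in no associated prime of $R/J$. It therefore contains an element which is regular on $R/J$. This element multiplies $I^{\gunm}$ into $J$, whence $I^{\gunm}\subseteq J$. This proves (g), and (h) follows from (c) and (g).
\end{proof}

\section{The Hilbert series of $\HH_0(\M)$.}\label{hvector}

\begin{chunk}\label{grading}
In the setting of Theorem~\ref{graded}, the entries of $d$, $\xi$, $w$, and $c$ are forms of degrees $1$, $0$, $g$, and $g-1$, respectively. So $\M$ is a graded resolution if $\M_0$ is generated in degree $0$ and each summand of weight $n$ is generated in degree $n+g-\delta$.

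For $W$ equal to any of $V,U,A,T,B$, put $P_W=\sum_n(\rank W_n)(-s)^n$. Then $P_T-P_B=P_U-P_A$. Hence $\HS_{\HH_0(\M)}=\HS_R\cdot\HN$, where $\HN$ is the polynomial
\begin{equation}\label{HN}
\HN(s)=1+(-1)^\delta s^{g-\delta}(P_T-P_B)=1+(-1)^\delta s^{g-\delta}(P_U-P_A).
\end{equation}
Summing by columns, one finds
\begin{equation}\label{P}
P_A=(1-s)^f\sum_{j=0}^{\epsilon-1}\beta_js^{2j}
\qquad\text{and}\qquad
P_V=\frac{(1-s)^f}{(1-s^2)^g}=\frac{(1-s)^\delta}{(1+s)^g}.
\end{equation}
We shall not need to evaluate $P_U$.
\end{chunk}

\begin{proof}[Proof of Theorem~{\rm\ref{graded}}]
(a) By \ref{facts}(d), $I$ contains a regular sequence of $\delta$ forms, say of degrees $n_1,\dots,n_\delta$. The quotient of $R$ by this sequence maps onto $\HH_0(\M)$. For real $s$ with $0<s<1$ the Hilbert series converge, and comparing them gives
\[
0\le\HN(s)\le\prod_{i=1}^\delta(1-s^{n_i}).
\]
Thus $\HN$ vanishes to order at least $\delta$ at $s=1$, and $\hn(s)=\HN(s)/(1-s)^\delta$ is a polynomial.

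By \eqref{HN} and \eqref{P}, $\hn(s)$ is the first line of \eqref{hn} plus
\[
Q(s)=\frac{1+(-1)^\delta s^{g-\delta}P_U}{(1-s)^\delta}.
\]
In particular, $Q$ is a Laurent polynomial. The weights in $U$ are at most $2\delta-2$, so the numerator of $Q$ has degree at most $f-2$. Hence $Q$ has degree at most $g-2$. On the other hand, $U_n=V_n$ for $n<\delta$. Therefore the terms of $Q$ of degree less than $g$ do not change if $P_U$ is replaced by $P_V$. It follows that $Q$ consists of the terms of degree at most $g-2$ in the Laurent series
\[
\frac1{(1-s)^\delta}+\frac{(-1)^\delta s^{g-\delta}}{(1+s)^g}.
\]
By the binomial theorem, these terms form the second line of \eqref{hn}. This proves \eqref{hn}.

Next we read off the coefficients. In degrees $\ell\ge g$ only the first line of \eqref{hn} contributes. It has degree at most $q$, and expanding $(1-s)^g$ gives the third line of \eqref{h}. The only summand of $T\oplus B$ of weight less than $\delta$ is $T_{\delta-1}$, so
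\[
\HN(s)\equiv1-\chi(2\epsilon=\delta-1)\beta_\epsilon s^{g-1}\pmod{s^g}.
\]
Division by $(1-s)^\delta$ gives the first two lines of \eqref{h}. The assumption on $f$ and $g$ ensures that $q\ge g-1$.

Finally, $\sum_{\ell=0}^{g-2}\binom{\delta+\ell-1}{\ell}=\binom{f-2}{\delta}=\beta_\delta-\beta_{\delta-1}$. So \eqref{hn} yields
\[
\hn(1)=\sum_{\ell=0}^\delta(-1)^{\delta-\ell}\beta_\ell
=\sum_{i=0}^{\lfloor\delta/2\rfloor}(\beta_{\delta-2i}-\beta_{\delta-2i-1})
=\sum_{i=0}^{\lfloor\delta/2\rfloor}\binom{f-2-2i}{\delta-2i}.
\]
The term with index $i$ counts the monomials of degree $\delta-2i$ in $g-1$ variables. The sum is positive, since $g\ge2$ or $\delta$ is even. For a standard graded polynomial ring, $\HS_R=(1-s)^{-\dim R}$. Hence $\hn(s)/(1-s)^{\dim R-\delta}$ is the Hilbert series in lowest terms, and the assertions about the $h$-vector and the multiplicity follow.

\smallskip
(b) Take $\epsilon=\lceil\frac\delta2\rceil$ and $N\ge1$. By \ref{grading}, the generators of $\M_N$ have degree $N+g-2$ or $N+g-1$. So $\Tor_N^R(\overline R,R_0)$ vanishes in degrees above $N+g-1$. It also vanishes in degrees below $N+g-1$, because $I$ is generated in degree $g$ and the least degree of a generator rises at each step of a minimal resolution. Thus the minimal resolution of $\overline R$ is $g$-linear.
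\end{proof}

\end{document}
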